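\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{{\bf 1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\pagestyle{empty}
\begin{center}
{\bf Predictions of See-Saw Models with Arbitrary Horizontal U(1) Charges}\\
\vspace*{2cm}
{\bf Abstract}
\end{center}
\noindent
We study see-saw models with one horizontal U(1), broken by two oppositely charged fields, and generic coefficients of order one. All lepton charges and the number of right-handed neutrinos are arbitrary. We prove that two large mixing angles, the solar one not maximal, together with small $\theta_{13}$ and small $r=\Delta m^2_{sun}/\Delta m^2_{atm}$, force a normal hierarchy and $|m_{ee}|\lesssim\theta_{13}(\theta_{13}m_3+m_2)$. If $\theta_{13}\sim\sqrt r$, as observed, then $m_1/m_2=\tan^2\theta_{12}$ at leading order, and only two coefficient-independent expressions for $\theta_{13}/\sqrt r$ in terms of the large angles are possible. They are those of the two-zero textures $A_1$ and $A_2$. We realize both, in models where the same U(1) accounts for the size of $r$, of $\theta_{13}$ and of the charged lepton mass ratios. For two doublets of equal charge we also find the exact order of the 23 subdeterminant.

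\vspace*{3cm}
\vfill\eject
\setcounter{page}{1}\pagestyle{plain}

Oscillation experiments have established two large lepton mixing angles and two small numbers of similar size, $\sin\theta_{13}\approx0.15$ and $\sqrt r\approx0.17$ \cite{data}. A large atmospheric angle between widely split states requires a small 23 subdeterminant in the light neutrino mass matrix. Altarelli and Feruglio \cite{AF} showed that the see-saw mechanism \cite{ss} with a horizontal U(1) \cite{FN} provides it without tuning if the doublets have charges $(2,0,0)$ and the singlets $(1,-1,0)$. They also showed that it fails to do so if all charges have one sign (see \cite{GNS} for related abelian constructions). Their model gives $\theta_{13}\sim\sqrt r$ and performs well in statistical comparisons \cite{AFM}, but it fixes $\theta_{13}$ only in order of magnitude. Other assignments have since been explored by sampling the coefficients, most recently in large scans with bounded charges and three singlets \cite{scans}. Here we treat all assignments at once, analytically. We find the properties shared by every successful model and all the ways in which such a model can predict $\theta_{13}/\sqrt r$ from the large angles. We then construct models that make these predictions, with the field content of ref.~\cite{AF}, and compare them with earlier proposals.

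Let the three lepton doublets have charges $q_i$, the $n\ge2$ right-handed antineutrinos (``singlets'') charges $x_1\ge\dots\ge x_n$, and the right-handed charged antileptons charges $z_a$. Higgs charges are absorbed in these. A term of integer charge $p$ is suppressed by $\la^p$ if $p\ge0$ and by $\la'^{\,-p}$ if $p\le0$. We put $\la=\eps^\alpha$ and $\la'=\eps^\beta$, with $\alpha,\beta$ arbitrary positive integers, and define the convex and subadditive function $w(p)=\max(\alpha p,-\beta p)$. For canonically normalized fields, and up to overall scales,
\begin{equation}
(m_D)_{ai}=Y_{ai}\,\eps^{w(x_a+q_i)},\qquad M_{ab}=X_{ab}\,\eps^{w(x_a+x_b)},\qquad (m_l)_{ai}=Z_{ai}\,\eps^{w(z_a+q_i)},
\label{def}
\end{equation}
and the light neutrino matrix is $m=m_D^TM^{-1}m_D$. The complex coefficients $Y$, $X=X^T$ and $Z$ are generic, meaning that a set of measure zero is excluded. They are held fixed as $\eps\to0$. Reversing all charges is equivalent to exchanging $\alpha$ and $\beta$.

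We write $[A]$ for the order of $A$, the exponent of its leading power of $\eps$. The symbols $\sim$, $\lesssim$, $\ll$ compare magnitudes as $\eps\to0$, and $\simeq$ means that a ratio tends to 1. A hermitian matrix analytic in a real parameter has analytic eigenvalues and eigenvectors \cite{Kato}, so all the orders and limits used below exist. The states $\nu_1,\nu_2$ are the two closest in squared mass, with $m_1<m_2$, and $r=(m_2^2-m_1^2)/|m_3^2-m_1^2|$. The mixing matrix $U$ includes the charged lepton rotation and is in the standard parametrization. We call a charge assignment {\it natural} if, for generic coefficients,
\begin{equation}
\frac{m_e}{m_\mu},\ \frac{m_\mu}{m_\tau},\ r,\ \theta_{13}\to0,\qquad \lim\theta_{23}\ne0,\frac\pi2,\qquad \lim\theta_{12}\ne0,\frac\pi4,\frac\pi2\ .
\label{nat}
\end{equation}
We shall establish the following.

\medskip\noindent
i) Every natural assignment has $m_{1,2}\ll m_3$ and
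\begin{equation}
|m_{ee}|\lesssim\theta_{13}\,(\theta_{13}m_3+m_2)\ .
\label{mee}
\end{equation}
If in addition $\theta_{13}^2\ll\sqrt r$, then
\begin{equation}
m_1/m_2\simeq\tan^2\theta_{12}\ .
\label{sum}
\end{equation}
In that case $\theta_{12}<\pi/4$, and at least three singlets are needed since $m_1\neq0$.

\medskip\noindent
ii) Suppose that for a natural assignment $\theta_{13}/\sqrt r$ has a finite non-zero limit, which depends on the coefficients only through the limits of $\theta_{12}$ and $\theta_{23}$. Then
\begin{equation}
\theta_{13}\simeq t\,\frac{\sin2\theta_{12}}{2\sqrt{\cos2\theta_{12}}}\,\sqrt r\ ,\qquad t=\cot\theta_{23}\quad{\rm or}\quad t=\tan\theta_{23}\ .
\label{pred}
\end{equation}

\noindent
iii) Both cases in eq.~(\ref{pred}) occur, with three singlets and $\la=\la'$.

\medskip\noindent
iv) If $q_2=q_3$, the order of the 23 subdeterminant is given for all singlet charges by eq.~(\ref{det}) below.

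\medskip
We first need a rule for the order of a determinant. Up to a sign, a minor of $m$ is a minor of the symmetric matrix
$\left(\begin{smallmatrix}0&m_D^T\\ m_D&M\end{smallmatrix}\right)$,
containing all singlet rows and columns, divided by $\det M$. The terms of any minor of this larger matrix are pairings of rows with columns in which no doublet is paired with a doublet. A pair with charges $(p,p')$ contributes a ``cost'' $w(p+p')$ to the exponent. If each pair is drawn as an arrow from its row index to its column index, a pairing splits into closed cycles and open paths, and the direction of a path is fixed by its ends. Two pairings therefore give the same monomial only if they differ by reversing cycles, which preserves the sign. Thus nothing cancels, and the order of the minor is the cost of the cheapest pairing.

Without the restriction on doublets this is the classical transport problem on a line \cite{Monge}. Assign to the pair $(p,p')$ the function $\chi(u)=\one_{u<p}-\one_{u<-p'}$. It equals ${\rm sign}(p+p')$ on the segment joining $p$ to $-p'$ and vanishes elsewhere, so $w(p+p')=\int w(\chi)du$. The sum $F=\sum\chi$ is the same for all pairings, and subadditivity gives
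\begin{equation}
{\rm cost}\ \ge\int w(F(u))\,du\ ,
\label{tr}
\end{equation}
with equality when no two segments of opposite sign overlap. Equality holds for the pairing of rows in decreasing order of charge with columns in increasing order, since at fixed $u$ both indicator functions are then non-increasing along the list. For $\det M$ the function $F$ is
\begin{equation}
\nu(u)=\#\{a:\ x_a>u\}-\#\{a:\ x_a<-u\}\ ,
\label{nu}
\end{equation}
which is even in $u$ away from its jumps. An order-reversing pairing has no cycle longer than two, so its monomial occurs only once. Hence the leading coefficient of any minor of $M$ is a {\it primitive} polynomial in the $X_{ab}$: its integer coefficients have no common factor. We shall need this for ii).

Deleting one row and one column of $M$ we obtain $K_{ab}=[(M^{-1})_{ab}]$, and from it $g_{ij}=[m_{ij}]=G(q_i,q_j)$:
\begin{align}
K_{ab}&=\int\big\{w(\nu+1-\one_{u<x_a}-\one_{u>-x_b})-w(\nu)\big\}\,du\ ,\label{K}\\
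G(p,q)&=\min_{a,b}\big\{w(p+x_a)+K_{ab}+w(x_b+q)\big\}\ .\label{G}
\end{align}
Whatever the singlet charges, $G$ has the Monge property \cite{Monge}
\[
G(p,q)+G(p',q')\ge G(p,q')+G(p',q)\qquad(p\le p',\ q\le q')\ .
\]
To see this, let $(a,b)$ and $(a',b')$ attain the two minima on the left. If $x_a\le x_{a'}$, exchanging $p$ and $p'$ does not raise the sum, because $w$ is convex. If $x_b\le x_{b'}$, exchange $q$ and $q'$ instead. In the remaining case convexity applied to eq.~(\ref{K}) gives $K_{ab}+K_{a'b'}\ge K_{ab'}+K_{a'b}$. Each time we obtain candidates for the two minima on the right. The Monge property and subadditivity imply
\begin{align}
g_{ij}+g_{33}&\ge g_{i3}+g_{j3}\quad\mbox{unless $q_3$ lies strictly between $q_i$ and $q_j$},\label{monge}\\
g_{13}&\le g_{33}+w(q_1-q_3)\ .\label{lip}
\end{align}
In particular eq.~(\ref{monge}) always holds for $i=j$.

We shall also use the freedom to multiply a column of $m_D$, or independently a column of $m_l$, by a non-zero number. This only changes the coefficients, and almost every such rescaling of a generic point is generic. Rescaling $m_D$ sends $m$ to $DmD$ with $D$ diagonal.

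We can now prove i). Let $f$ and $f'$ be the unit eigenvectors of $m_l^\dagger m_l$ for the electron and the tau, and let $v$ be that of $m^\dagger m$ for $\nu_3$, with $mv=m_3v^*$. Then $U_{e3}=f^\dagger v$, $U_{\tau3}=f'^\dagger v$ and $m_{ee}=f^Tmf$. Rephasing the columns of $m_l$ rephases the $f_j$ independently, so generically
\begin{equation}
\omega\equiv[U_{e3}]=\min_j\big([f_j]+[v_j]\big)\ .
\label{om}
\end{equation}
Let $E$, $T$, $V$ be the sets of components of $f$, $f'$, $v$ that have a non-zero limit. Since $\omega>0$, the sets $E$ and $V$ are disjoint.

All doublets in $E$ have the same charge. In fact, if $E$ has two elements, say $E=\{1,2\}$, then $V=\{3\}$. A large $\theta_{23}$ requires $T$ to contain 3 and one element of $E$, and $f'^\dagger f=0$ then gives $T=\{1,2,3\}$. The leading matrix of $m_l$ has rank one and its non-zero entries are independent coefficients, so they fill a single row. As $w$ takes each value at most twice, two of the $q_i$ coincide. Now $E$ is the set of rows of $m_l^{-1}$ containing an entry of lowest order, so it contains both or neither of two doublets of equal charge. Therefore $q_1=q_2$.

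Normalize $m$ so that $\min g_{ij}=0$, and let $m^0$ be its limit. Since $r\to0$, $m^0$ has two equal singular values. By rescaling and continuity, so does $Dm^0D$ for every diagonal $D$. We claim that if ${\rm rank}\,m^0\ge2$ then, up to a permutation,
\begin{equation}
m^0=\begin{bmatrix}0&a&b\\a&0&0\\b&0&c\end{bmatrix},\qquad a\ne0,\quad bc=0\ .
\label{pd}
\end{equation}
An invertible symmetric matrix with zero diagonal cannot have the stated property. It can be rescaled to have off-diagonal entries $2,1,1$, and its singular values are then $2$ and $\sqrt3\pm1$. So if the diagonal of $m^0$ vanishes, one off-diagonal entry vanishes too, and we have eq.~(\ref{pd}) with $c=0$. Otherwise let $m^0_{33}\ne0$ and define
\begin{equation}
S_{ij}=m_{ij}-m_{i3}m_{j3}/m_{33}\qquad(i,j=1,2)\ ,
\label{S}
\end{equation}
whose limit $S^0$ is non-zero. For $D={\rm Diag}[\zeta d_1,\zeta d_2,1]$ and $\zeta\to0$, the two small singular values of $Dm^0D$, divided by $\zeta^2$, tend to those of $d_iS^0_{ij}d_j$. These must coincide for all $d_{1,2}$, so $S^0_{11}=S^0_{22}=0$. Thus $m^0$ is invertible and its inverse has zero 11 and 22 entries. If $m^0_{11}$ or $m^0_{22}$ were non-zero, the same argument would make the 33 entry of the inverse vanish as well. This is impossible, since the inverse shares the stated property. Hence $m^0_{11}=m^0_{22}=0$, then $m^0_{13}=m^0_{23}=0$, and we have eq.~(\ref{pd}) with $b=0$.

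In eq.~(\ref{pd}) the degenerate pair has non-zero mass, and $v$ tends to a multiple of $(0,-b,a)$, so $3\notin E$. Also $q_1\ne q_2$, because $g_{11}\ne g_{12}$. Then $E$ is $\{1\}$ or $\{2\}$, and $m_{ee}\to0$. The triangle inequality
\begin{equation}
c_{13}^2\,|m_1c_{12}^2-m_2s_{12}^2|\le|m_{ee}|+m_3s_{13}^2
\label{tri}
\end{equation}
now gives $\theta_{12}\to\pi/4$, contrary to eq.~(\ref{nat}). We conclude that $m^0$ has rank one, that is $m_{1,2}\ll m_3\sim1$.

From now on we label the doublets so that $1\in E$ and $3\in V$. Then $g_{33}=0$ and $g_{1j}>0$. We have
\[
v_2/v_3=(m_{23}/m_{33})^*\,(1+o(1))+O(m_{12}v_1)\ .
\]
For $g_{23}=0$ this follows from the rank of $m^0$, and for $g_{23}>0$ from the last two components of $mv=m_3v^*$. Inserting it in the first component we find
\begin{equation}
m_3|v_1|\simeq|m_{12}m_{23}^*+m_{13}m_{33}^*|/N\ ,\qquad N^2=|m_{23}|^2+|m_{33}|^2\ .
\label{v1}
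\end{equation}
The two terms do not cancel, since rescaling doublet 2 changes only the first. With eq.~(\ref{om}) these relations give
\begin{equation}
g_{13}\ge\omega\ ,\qquad [f_2]+g_{23}\ge\omega\ ,\qquad [f_3]\ge\omega\ .
\label{three}
\end{equation}
Now write
\[
m_{ee}=\Big(\sum_jm_{3j}f_j\Big)^2/m_{33}+S_{11}f_1^2+S_{22}f_2^2+2S_{12}f_1f_2\ .
\]
Whenever eq.~(\ref{monge}) applies, $[S_{ij}]\ge g_{i3}+g_{j3}$. By eq.~(\ref{three}) every term then has order at least $2\omega$, except possibly the last one when $q_3$ lies strictly between $q_1$ and $q_2$, say $q_2<q_3<q_1$. Since $m_{33}S_{ij}$ is a minor of $m$, we always have $|S_{ij}|\lesssim m_2$. To obtain eq.~(\ref{mee}) it is therefore enough to show that $[f_2]\ge\omega$ in this case.

By eq.~(\ref{three}) we may assume $g_{23}>0$ and $[f_2]<[f_3]$. Then $V=\{3\}$ and $E=\{1\}$, so a large $\theta_{23}$ requires $T=\{2,3\}$. The 23 block of $H=m_l^\dagger m_l/m_\tau^2$ thus has entries of order zero, and the last two components of the eigenvalue equation for $f$ give $[H_{21}]=[H_{31}]=[f_2]$. Put $\sigma_{aj}=[(m_l)_{aj}/m_\tau]\ge0$, so that $[H_{j1}]=\min_a(\sigma_{aj}+\sigma_{a1})$, and let row $b$ attain this minimum for $j=2$. Then $\sigma_{b3}\ge\sigma_{b2}$, which for $q_3>q_2$ requires $z_b+q_3>0$. Hence $\sigma_{b1}=\sigma_{b3}+w(q_1-q_3)$, and by eqs.~(\ref{lip}) and (\ref{three})
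\[
[f_2]\ge\sigma_{b1}\ge w(q_1-q_3)\ge g_{13}\ge\omega\ .
\]
This proves eq.~(\ref{mee}). As $m_2/m_3\gtrsim\sqrt r$, the right-hand side of eq.~(\ref{tri}) is negligible with respect to $m_2$ when $\theta_{13}^2\ll\sqrt r$. This gives eq.~(\ref{sum}) and completes i).

We turn to ii). Since $\theta_{13}\sim\sqrt r$, eq.~(\ref{sum}) holds. It implies $m_2/m_3\sim\sqrt r$, and shows that the factor $t$ in eq.~(\ref{pred}) is the limit of $\theta_{13}m_3/\sqrt{m_1m_2}$. Our hypothesis is that $t$ is a function of $\theta_{12}$ and $\theta_{23}$. We have $|S_{11}|\lesssim\theta_{13}^2\ll m_2$. If $q_1=q_2$, the same would hold for all $S_{ij}$, which is impossible because $m$ differs from $S$ by a matrix of rank one. Hence $E=\{1\}$.

For a unit vector $\psi$ orthogonal to $v$ we have $|(m\psi)_3|\le m_2$. On this plane the quadratic forms $m$ and $S$ thus agree up to $O(m_2^2)$. The plane tends to the one spanned by $(1,0,0)$ and $(0,m_{33},-m_{23})/N$. Neglecting $S_{11}$ and diagonalizing the $2\times2$ block in this basis, we get
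\begin{equation}
\sqrt{m_1m_2}\simeq\frac{|m_{33}S_{12}|}{N}\ ,\qquad m_2-m_1\simeq\frac{|m_{33}^2S_{22}|}{N^2}\ ,\qquad \tan2\theta_{12}\simeq\frac{2N|S_{12}|}{|m_{33}S_{22}|}\ .
\label{light}
\end{equation}
Rescaling doublet 1 in $m_D$ therefore moves $\theta_{12}$ over $(0,\pi/4)$ at fixed $\theta_{23}$.

Next replace $\eps$ by $\zeta\eps$, with $\zeta>0$, in $m_l$ alone. This is again a change of coefficients, and it does not affect the neutrino masses or the limiting angles. It multiplies the leading part of $f_j^*v_j$ by $\zeta^{[f_j]}$, where $[f_1]=0$ and $[f_{2,3}]>0$. If a term with $j=2$ or 3 attained the minimum in eq.~(\ref{om}), $t$ would be unbounded at fixed angles. So $\theta_{13}\simeq|v_1|$, and eqs.~(\ref{v1}) and (\ref{light}) give
\begin{equation}
t=\lim\frac{|m_{12}m_{23}^*+m_{13}m_{33}^*|}{|m_{12}m_{33}-m_{13}m_{23}|}\ .
\label{t}
\end{equation}
This is invariant under a rescaling of doublet 1. Rescaling doublet 2 by $\zeta>0$ turns it into a function of the form $|A\zeta+B/\zeta|$, which is not constant. If $T=\{2,3\}$, the limit of $f'$ is an arbitrary direction in the 23 plane, fixed by one row of $Z$. We could then change $t$ through $\zeta$, restore $\theta_{12}$ through doublet 1 and restore $\theta_{23}$ through $Z$, against the hypothesis.

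So $T$ has one element and $V=\{2,3\}$. It follows that $g_{22}=g_{23}=0$ and that $\xi=\lim|m_{23}/m_{33}|$ is $\tan\theta_{23}$ or $\cot\theta_{23}$. Eq.~(\ref{t}) becomes
\begin{equation}
t=\frac{|1+\kappa\xi^2|}{\xi\,|1-\kappa|}\ ,\qquad \kappa=\lim\frac{m_{12}m_{33}}{m_{13}m_{23}}\ .
\label{kap}
\end{equation}
If $g_{12}\ne g_{13}$, then $\kappa$ is 0 or $\infty$ and we obtain eq.~(\ref{pred}).

It remains to exclude $g_{12}=g_{13}$. In this case $\kappa$ is a non-zero rational function of the coefficients, different from 1 because $t$ is finite. It is invariant under the rescalings, which vary $\theta_{12}$ and $\xi$ freely. All generic values of $\kappa$ must therefore give the same function of $\xi$ in eq.~(\ref{kap}). Taking $\xi\to0$ shows that $|1-\kappa|$ is constant, and so the holomorphic function $\kappa$ is itself a constant.

Let $C=M^{-1}\det M$, and let a hat denote a leading coefficient. The leading coefficient $P_{ij}$ of $m_{ij}\det M$ is the sum of $Y_{ai}Y_{bj}\hat C_{ab}$ over the pairs attaining the minimum in eq.~(\ref{G}). We have the polynomial identities
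\[
P_{22}P_{33}=P_{23}^2\ ,\qquad P_{12}P_{33}=\kappa P_{13}P_{23}\ .
\]
By the first, $P_{33}$ contains a square $Y_{c3}^2$. Choose a term $Y_{a1}Y_{b2}$ of $P_{12}$ and compare the coefficients of $Y_{a1}Y_{b2}Y_{c3}^2$ in the second. We find $\hat C_{ab}\hat C_{cc}=\kappa\hat C_{ac}\hat C_{bc}$. The products $C_{ab}C_{cc}$ and $C_{ac}C_{bc}$ have the same order, because $g_{12}+g_{33}=g_{13}+g_{23}$. Since $\kappa\ne1$, we have $c\ne a,b$. Jacobi's identity reads $C_{ab}C_{cc}-C_{ac}C_{bc}=\pm\Delta\det M$, where $\Delta$ is the minor of $M$ without rows $a,c$ and columns $b,c$. Therefore
\[
\kappa\,\hat C_{ac}\hat C_{bc}=\hat C_{ab}\hat C_{cc}\ ,\qquad (\kappa-1)\,\hat C_{ac}\hat C_{bc}=\pm\hat\Delta\,\widehat{\det M}\ .
\]
All the hatted polynomials are primitive, and by Gauss's lemma so are their products. Two proportional primitive polynomials can differ only by a sign. Hence $\kappa=\pm1$ and $\kappa-1=\pm1$, which is impossible. This proves ii).

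The proof also shows how to build the models of iii). We need $g_{12}\ne g_{13}$, so the usual choice $q_2=q_3$ has to be abandoned, while $g_{22}=g_{23}=g_{33}$ must be kept. A neutral singlet achieves this if $q_2=-q_3$ and $\la=\la'$. The latter equality is automatic when the two breaking fields are conjugate to each other. For an integer $y\ge1$ we take
\begin{equation}
q=(3y+2,\ y,\ -y)\ ,\qquad x=(2y+1,\ 0,\ -2y-1)\ .
\label{ch}
\end{equation}
Setting $y=0$ would give back the charges of ref.~\cite{AF}. The textures are
\begin{equation}
m_D\sim\la^y\begin{bmatrix}\la^{4y+3}&\la^{2y+1}&\la\\ \la^{2y+2}&1&1\\ \la&\la&\la^{2y+1}\end{bmatrix},\qquad
M\sim M^{-1}\sim\begin{bmatrix}\la^{4y+2}&\la^{2y+1}&1\\ \la^{2y+1}&1&\la^{2y+1}\\ 1&\la^{2y+1}&\la^{4y+2}\end{bmatrix},
\end{equation}
where the form of $M^{-1}$ follows from eq.~(\ref{K}) with $\nu=0$. The three heavy masses are comparable. Dropping a factor $\la^{2y}$, eq.~(\ref{G}) gives
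\begin{equation}
m\sim\begin{bmatrix}\la^{4y+4}&\la^{2y+2}&\la^2\\ \la^{2y+2}&1&1\\ \la^2&1&1\end{bmatrix}.
\label{mod}
\end{equation}
The contribution of $(M^{-1})_{22}$ has rank one. The remainder adds $O(\la^{2y+2})$ to $m_{22}$ and $m_{33}$, and adds $\la^2Y_{32}Y_{13}/X_{13}$ plus higher orders to $m_{23}$. Hence $S_{22}\sim S_{12}\sim\la^2$ and $S_{11}\sim\la^4$.

For the charged leptons we consider two choices:
\begin{align*}
A_1:&\quad z_1\ge z_2\ge z_3\ge y\ , && (m_e,m_\mu,m_\tau)\sim(\la^{z_1+3y+2},\la^{z_2+y},\la^{z_3-y})\ ,\\
A_2:&\quad z=(-3y-2-k_e,\ -y,\ y+k_\mu)\ , && (m_e,m_\mu,m_\tau)\sim(\la^{k_e},\la^{k_\mu},1)\ ,
\end{align*}
with $k_e>k_\mu>0$. Doublets $1,2,3$ are approximately $e,\mu,\tau$ in the first case and $e,\tau,\mu$ in the second. To control the rotation, let ${\cal A}$ be the set of matrices with entries $O(\la^{|q_i-q_j|})$. By the triangle inequality, ${\cal A}$ is closed under products, and under inversion when the limit is invertible. In the first case $(m_l)_{ai}=\la^{z_a}Z_{ai}\la^{q_i}$. In the second, $m_l$ is ${\rm Diag}[\la^{k_e},1,\la^{k_\mu}]$ times an element of ${\cal A}$ with invertible limit. In both cases $m_l^\dagger m_l/m_\tau^2$ and $m_e^2(m_l^\dagger m_l)^{-1}$ belong to ${\cal A}$. So do the projectors on $f'$ and $f$, which are contour integrals of their resolvents. The left-handed rotation is thus in ${\cal A}$, with 12, 13 and 23 entries at most of order $\la^{2y+2}$, $\la^{4y+2}$ and $\la^{2y}$.

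Multiplying eq.~(\ref{mod}) on both sides by such a matrix leaves its form unchanged. For the same reason this form survives the normalization of general kinetic terms \cite{LNS}. By eqs.~(\ref{om}), (\ref{v1}) and (\ref{light}) the models are natural, with $\theta_{13}\sim\sqrt r\sim\la^2$ and $\kappa=0$. They give $t=\cot\theta_{23}$ for $A_1$ and $t=\tan\theta_{23}$ for $A_2$, which proves iii). Examples are listed in table I. With $\la=0.40$ for $y=1$ and $\la=0.45$ for $y=2$, the powers in the table give $m_\mu/m_\tau\sim0.064$ and $0.041$, $m_e/m_\tau\sim2.6\cdot10^{-4}$ and $3.4\cdot10^{-4}$, and $\theta_{13}\sim\sqrt r\sim0.16$ and $0.20$. The measured mass ratios are $0.059$ and $2.9\cdot10^{-4}$.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$y$&$q$&$x$&$z$ for $A_1$&$z$ for $A_2$&$m_e:m_\mu:m_\tau$&$m_{ee}/m_3$&error in eq.~(\ref{exact})\\
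\hline
1&$(5,1,-1)$&$(3,0,-3)$&$(4,2,1)$&$(-14,-1,4)$&$\la^9:\la^3:1$&$\la^8$&$\la^2$\\
\hline
2&$(8,2,-2)$&$(5,0,-5)$&$(2,2,2)$&$(-18,-2,6)$&$\la^{10}:\la^4:1$&$\la^{12}$&$\la^4$\\
\hline
\end{tabular}
\end{center}
{\bf Table I}: Natural assignments that predict $\theta_{13}$. In the model of ref.~\cite{AF}, $m_{ee}/m_3\sim\la^4$ and $\theta_{13}/\sqrt r$ is a free number of order one.

\medskip
These models give more than the leading relation (\ref{pred}). In the flavour basis $m_k|U_{ek}|=|\sum_\ell m_{e\ell}U_{\ell k}|$. By eq.~(\ref{mod}) a single term dominates the sum, up to a relative error $O(\la^{2y})$. To that accuracy $m_k\propto|U_{\tau k}/U_{ek}|$ for $A_1$ and $m_k\propto|U_{\mu k}/U_{ek}|$ for $A_2$, that is
\begin{equation}
\frac{m_1}{m_3}=\frac{s_{13}}{c_{13}^2}\,\big|\eta\tan\theta_{12}-s_{13}e^{i\delta}\big|\ ,\qquad
\frac{m_2}{m_3}=\frac{s_{13}}{c_{13}^2}\,\big|\eta\cot\theta_{12}+s_{13}e^{i\delta}\big|\ ,
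\label{exact}
\end{equation}
with $\eta=\tan\theta_{23}$ and $\eta=-\cot\theta_{23}$ respectively. These are the known relations of the textures $m_{ee}=m_{e\mu}=0$ and $m_{ee}=m_{e\tau}=0$ \cite{FGM}; see \cite{status} for a recent comparison with data. As an illustration take $s_{12}^2=0.31$, $s_{13}^2=0.022$, $\Delta m^2_{21}=7.5\cdot10^{-5}~{\rm eV}^2$ and $\Delta m^2_{31}=2.5\cdot10^{-3}~{\rm eV}^2$. Then $A_1$ with $s_{23}^2=0.47$ gives $m_1\approx5.4$~meV and $\cos\delta\approx-0.5$, while $A_2$ with $s_{23}^2=0.56$ gives $m_1\approx4.9$~meV and $\cos\delta\approx0.2$. The phase enters only through a term of relative size $s_{13}$. It is therefore not predicted for $y=1$, and only roughly for $y=2$. The sum of the masses is about 65--66~meV, just above the 95\% limit of 64~meV obtained within $\Lambda$CDM \cite{DESI}, so cosmology can test these models.

We finally return to the case $q_2=q_3=y$, where ref.~\cite{AF} gave one working assignment and one class that fails. Now $y$ and the $x_a$ are arbitrary, and we may take $y\ge0$. Write $n=2h+p$ with $p=0$ or 1, and put $\rho=\min(x_h,-x_{n+1-h})$. Let $\ell$ be the total length of the part of $J=[-y,y]$ on which $\nu(u)=-1$. With $(u)_+=\max(u,0)$, statement iv) is
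\begin{equation}
\frac{m_{22}m_{33}-m_{23}^2}{m_{33}^2}\ \sim\ (\la\la')^{\,\ell+p\,(\rho-y)_+}\ .
\label{det}
\end{equation}
There are thus exactly two sources of suppression. The term $\ell$ comes from an excess of exactly one singlet of negative charge, and describes dominance by a light right-handed neutrino \cite{King}. The other term requires $n$ odd, with $h$ singlet charges above $y$ and $h$ below $-y$. It is the general form of the mechanism of ref.~\cite{AF}, whose example has $y=0$ and $\rho=1$. Both terms vanish if no charge is negative.

To derive eq.~(\ref{det}), put $\gamma=\alpha+\beta$ and add $k=1$ or 2 doublet rows and columns to $M$. Then $F=F_k=\nu+k\one_J$. Let $\int w(F_k)du+\gamma D_k$ be the cost of the cheapest pairing without doublet--doublet pairs. The second difference $w(\nu+2)-2w(\nu+1)+w(\nu)$ equals $\gamma$ for $\nu=-1$ and vanishes at the other integers. So the left-hand side of eq.~(\ref{det}) has order $\gamma(\ell+D_2-2D_1)$, and it suffices to show that
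\begin{equation}
D_k=(k-p)(\rho-y)_+\ .
\label{D}
\end{equation}
Note that $w(u)$ is $\gamma|u|/2$ plus a linear term. By the triangle inequality, exchanging the partners in two pairs costs at most $\gamma$ times the distance between their segments. The segment of a doublet--doublet pair is $J$.

First let $\rho\le y$. Among the cheapest unrestricted pairings choose one with the fewest doublet--doublet pairs, and suppose that it has at least one. It then has at least $n-1$ singlet--singlet pairs. None of their segments meets $J$, or an exchange would remove a doublet--doublet pair at no cost. So at least $h$ of them lie on the same side of $J$. This requires $h$ charges above $y$ and $h$ below $-y$, contradicting $\rho\le y$. Hence $D_k=0$.

Now let $\rho>y$. Pair the $2h$ outer singlets among themselves in reversed order. If $p=1$, pair both the row and the column of the median singlet $x_*$ with doublets. Complete the pairing with $k-p$ doublet--doublet pairs. The outer segments lie in $|u|\ge\rho$, the negative ones in $|u|\ge x_h$ and the positive ones in $|u|\ge-x_{n+1-h}$. The median segments are either positive and inside $|u|\le\max(y,x_*)$, or negative and inside $y\le|u|\le|x_*|$. Opposite signs never overlap, so eq.~(\ref{tr}) is saturated. Two outer segments are at distance $\rho-y$ from $J$, and exchanges with them give $D_k\le(k-p)(\rho-y)$.

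Conversely, in an allowed pairing let $\phi(u)$ be the sum of $\chi$ over the $k$ pairs whose column is a doublet. The cost is at least $\int\{w(\phi)+w(F_k-\phi)\}du$. The integrand exceeds $w(F_k)$ by $\gamma$ times the distance of $\phi$ from the interval between 0 and $F_k$. For $y<u<\rho$ we have $F_k(\pm u)=\nu(u)$, and the two distances at $\pm u$ add up to at least
\[
\phi(u)-\phi(-u)-|\nu(u)|\ \ge\ k-\#\{a:\ |x_a|<u\}-|\nu(u)|\ =\ k-p\ .
\]
Integrating over $u$ completes the proof of eqs.~(\ref{D}) and (\ref{det}).

Let us compare these results with the closest earlier work. A small $m_{ee}$ and destructive interference between $\nu_1$ and $\nu_2$ were found statistically for particular U(1) textures \cite{stat}. Statement i) shows that no choice of charges avoids them in a natural model with $\theta_{13}^2\ll\sqrt r$. Similarly, the tendency of inverted models to maximal solar mixing was known from examples \cite{AFM}. Barbieri, Hambye and Romanino \cite{BHR} listed the relations for $\theta_{13}$ that follow from a minimal number of parameters, without requiring a symmetry. Their cases A, B and D have $\theta_{13}\sim\sqrt r$. Case B is eq.~(\ref{pred}), while A, which has $m_1=0$, and D, which has $\kappa=-1$, are excluded here. The textures $A_{1,2}$ themselves have been obtained from two U(1) factors \cite{Kag}, from enlarged scalar sectors \cite{Gri}, from gauged lepton numbers that leave the charged lepton masses free \cite{AHK}, and from non-invertible selection rules \cite{Qu}. The second U(1) of ref.~\cite{Kag} was introduced because a single one could not impose the zeros while keeping the charged leptons diagonal. In eq.~(\ref{ch}) no coupling is forbidden, the zeros are approximate, and the charged lepton rotation is just small enough to preserve them.

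To summarize, a see-saw model with one U(1) and unknown coefficients of order one is more constrained than order-of-magnitude estimates suggest. If it reproduces the observed pattern without tuning, it has a normal hierarchy with $m_1/m_2\simeq\tan^2\theta_{12}$. It can predict $\theta_{13}/\sqrt r$ from the large angles in exactly two ways, and a change of charges in the model of ref.~\cite{AF} is enough to obtain either. These are tree-level statements for small $\eps$, and they do not exclude fits that rely on moderate numerical accidents at finite $\eps$. We have not considered quarks or anomaly cancellation, and the closeness of $\theta_{23}$ to $\pi/4$ remains unexplained.

\begin{thebibliography}{99}
\small
\bibitem{data} I. Esteban et al., arXiv:2410.05380; JUNO Collaboration, arXiv:2511.14593.
\bibitem{AF} G. Altarelli and F. Feruglio, JHEP 11 (1998) 021, hep-ph/9809596.
\bibitem{ss} P. Minkowski, Phys. Lett. B67 (1977) 421; T. Yanagida, in {\it Proc. Workshop on Unified Theory and Baryon Number in the Universe} (KEK, 1979); M. Gell-Mann, P. Ramond and R. Slansky, in {\it Supergravity} (North-Holland, 1979).
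\bibitem{FN} C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B147 (1979) 277.
\bibitem{GNS} Y. Grossman, Y. Nir and Y. Shadmi, hep-ph/9808355; Y. Nir and Y. Shadmi, hep-ph/9902293.
\bibitem{AFM} G. Altarelli, F. Feruglio and I. Masina, JHEP 01 (2003) 035, hep-ph/0210342.
\bibitem{scans} J. Bergstr\"om, D. Meloni and L. Merlo, arXiv:1403.4528; M. Ibe, S. Shirai and K. Watanabe, arXiv:2412.19484; C. Cornella, D. Curtin, G. Krnjaic and M. Mellors, arXiv:2501.00629.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966), ch. II, \S6 (Rellich's theorem).
\bibitem{Monge} For ordered pairings and Monge arrays see R. E. Burkard, B. Klinz and R. Rudolf, Discrete Appl. Math. 70 (1996) 95.
\bibitem{LNS} M. Leurer, Y. Nir and N. Seiberg, Nucl. Phys. B420 (1994) 468, hep-ph/9310320.
\bibitem{FGM} P. H. Frampton, S. L. Glashow and D. Marfatia, Phys. Lett. B536 (2002) 79, hep-ph/0201008; Z.-z. Xing, hep-ph/0201151.
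\bibitem{status} H. Kitagawa, C. Miyao, S. Nishimura and H. Otsuka, arXiv:2607.08384.
\bibitem{DESI} DESI Collaboration, arXiv:2503.14738.
\bibitem{King} A. Yu. Smirnov, Phys. Rev. D48 (1993) 3264, hep-ph/9304205; S. F. King, Phys. Lett. B439 (1998) 350, hep-ph/9806440.
\bibitem{stat} F. Vissani, hep-ph/0102236; W. Buchm\"uller, V. Domcke and K. Schmitz, arXiv:1111.3872; B. Yu and R. Zhou, arXiv:2611.01305.
\bibitem{BHR} R. Barbieri, T. Hambye and A. Romanino, hep-ph/0302118.
\bibitem{Kag} A. Kageyama, S. Kaneko, N. Shimoyama and M. Tanimoto, Phys. Lett. B538 (2002) 96, hep-ph/0204291.
\bibitem{Gri} W. Grimus, A. S. Joshipura, L. Lavoura and M. Tanimoto, hep-ph/0405016.
\bibitem{AHK} T. Araki, J. Heeck and J. Kubo, arXiv:1203.4951.
\bibitem{Qu} B.-Y. Qu, Z. Jiang and G.-J. Ding, arXiv:2602.24214.
\end{thebibliography}
\end{document}
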